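\documentclass[11pt]{amsart}

\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\K{\mathcal{K}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\title[Conjugacy in groups of non-oriented 3-manifolds]
{Conjugacy in groups of non-oriented 3-manifolds through finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pr\'eaux solved the conjugacy problem in groups of geometrizable
3-manifolds, first in the oriented case and then in the non-oriented
case. We give a short deduction of the second result from the first.
The oriented algorithm is applied in all finite covers of the
orientation cover, and as a result no decomposition of the manifold has
to be made equivariant and no centralizer has to be computed.
\end{abstract}

\maketitle

\section*{Introduction}

The {\sl conjugacy problem}, raised by Dehn, asks for an algorithm which
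tells whether two words in the generators of a finitely presented group
represent conjugate elements. In a fundamental group this amounts to
recognizing freely homotopic loops. Collins and Miller \cite{CM} showed
that a solution need not pass from a subgroup of index 2 to the whole
group, so a non-orientable manifold cannot simply be replaced by its
orientation cover.

All 3-manifolds here are compact and connected, and may have boundary. A
non-orientable one is called {\sl geometrizable} when its orientation
cover satisfies Thurston's geometrization conjecture. By Perelman's
theorem this always holds, and we mostly omit the adjective. (For
theorem \ref{main} we need geometrization only for finite covers of the
orientation cover or of its double, and these inherit it from the
hypothesis; cf.\ \cite[lemma 1.2]{P1}.)

Pr\'eaux settled the oriented case in \cite{P1} and deduced the
non-oriented case in \cite{P2}; the expanded version \cite{P3} is the
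only published proof we know. He constructs sphere and torus
decompositions of the orientation cover which are compatible with the
covering involution. To compare orientation reversing elements $u,v$ he
makes their squares equal, locates the centralizer of $v^2$
algorithmically in these decompositions, and gives a separate procedure
for each type of centralizer.

We keep from his proof the doubling of the manifold, the passage to
squares (cf.\ \cite[theorem F]{P3}) and the use of a finite list of
involutions. The rest is replaced by a single test: for a normal
subgroup $K$ of finite index, is there an element which conjugates $u^2$
to $v^2$ {\sl exactly} and $u$ to $v$ {\sl modulo $K$}? This is a
question about conjugacy in an oriented finite cover, so it is
decidable. We show that non-conjugate elements, involutions apart, fail
the test for some $K$. The algorithm obtained is enumerative, and we
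claim no bound on its running time.

The test is modelled on a criterion of Chagas and Zalesskii
\cite[proposition 2.1]{CZ} for a finite extension to be conjugacy
separable; see also Minasyan \cite{Mi}. The auxiliary subgroup in lemma
\ref{test} comes from that circle of ideas. Aschenbrenner, Friedl and
Wilton applied the criterion to oriented 3-manifolds
\cite[theorem 8.1 of the arXiv version]{AFW1}, and lemma \ref{central}
is close to their verification of its hypotheses. The criterion itself
requires all finite covers of the orientation cover to have conjugacy
separable groups, which rests on the work of Agol and Wise. Asking for
exact equality of the squares removes this requirement.

\section{Statement of the results}

Our aim is a new proof of the main theorem of \cite{P2}.

\begin{thm}[Pr\'eaux]\label{main}
If $M$ is a non-orientable geometrizable 3-manifold, then the conjugacy
problem in $\pi_1(M)$ is solvable.
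\end{thm}

The covering involution plays no part in the argument, which therefore
proves an algebraic statement.

\begin{thm}\label{ext}
Let $G$ be a group with a subgroup $H$ of index 2 which is the
fundamental group of a closed oriented 3-manifold. Then the conjugacy
problem in $G$ is solvable.
\end{thm}

As in \cite{P2}, the starting point is the oriented case in its
constructive form.
\begin{itemize}
\item[(O)] {\sl There is an algorithm which, given a finite presentation
of the group of a closed oriented 3-manifold and two words in the
generators, decides whether they represent conjugate elements.}
\end{itemize}
This is \cite{P1}. For the uniformity in the presentation see the
discussion of the oriented case which follows theorem 4.10 in
\cite{AFW2}.

Pr\'eaux also shows that his algorithm can be produced from a
triangulation of $M$. The same is true of ours, except for the finite
list of involutions. A few more lines, which do use the work of Agol and
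Wise, give complete uniformity and more. Recall that a group is
{\sl conjugacy separable} if any two non-conjugate elements remain
non-conjugate in some finite quotient.

\begin{thm}\label{sep}
The groups in theorems \ref{main} and \ref{ext} are conjugacy separable.
In particular one algorithm, taking a finite presentation as part of its
input, solves the conjugacy problem in all of them.
\end{thm}

For oriented manifolds this is due to Hamilton, Wilton and Zalesskii
\cite{HWZ}. Theorem \ref{sep} is not used in the proofs of theorems
\ref{main} and \ref{ext}.

\section{Squares in extensions by $\Z_2$}

We write $u\sim v$ for conjugacy in $G$, and $Z_G(z)$ for the
centralizer of $z$ in $G$. Let $H$ have index 2 in $G$, and let $\K$ be
the set of finite index normal subgroups of $G$ contained in $H$. For
$K\in\K$ and $u,v\in G$ write $u\approx_K v$ if there exists $g\in G$
with
$$gu^2g^{-1}=v^2\qquad\text{and}\qquad gug^{-1}\in vK.$$
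This relation holds when $u\sim v$, and it is unaffected when $u$ is
replaced by a conjugate.

\begin{lem}\label{test}
Let $K\in\K$ and $u,v\in G$, and let $L=K\la v^2\ra$, a finite index
subgroup of $H$. Choose representatives of the cosets of $K$ in $G$, and
let $R$ be the set of those representatives $a$ for which
$aua^{-1}\in vK$. Then $au^2a^{-1}\in L$ for all $a\in R$, and
$u\approx_K v$ if and only if one of these elements is conjugate to
$v^2$ in $L$.
\end{lem}

\noindent{\sl Proof.} For $a\in R$ we have
$au^2a^{-1}\in v^2K\subset L$. Write $g\in G$ as $ka$, with $k\in K$ and
$a$ a representative. Then $gug^{-1}\in vK$ if and only if $a\in R$, and
$gu^2g^{-1}=v^2$ if and only if $au^2a^{-1}=k^{-1}v^2k$. Finally $v^2$
has the same conjugates under $K$ as under $L=\la v^2\ra K$.
\hfill$\square$

\begin{lem}\label{root}
Let $A$ be a torsion-free central subgroup of a group $C$, and let
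$u,v\in C$ be such that $u^2=v^2$ is central in $C$. If $u$ and $v$ are
conjugate in $C/A$, they are conjugate in $C$.
\end{lem}

\noindent{\sl Proof.} Suppose $gug^{-1}=cv$ with $g\in C$ and $c\in A$.
Squaring gives $u^2=c^2v^2$. Hence $c^2=1$, and so $c=1$.
\hfill$\square$

\section{Centralizers and torsion in groups of oriented 3-manifolds}

A {\sl virtual surface group} is a group with a finite index subgroup
isomorphic to the group of a compact surface, possibly with boundary.

A subgroup $Z$ of a group $H$ is {\sl full} in $H$ if each finite index
subgroup $D$ of $Z$ contains $K\cap Z$ for some finite index subgroup
$K$ of $H$. Fullness is transitive. A retract is full: take for $K$ the
preimage of $D$. If every finitely generated subgroup of $H$ is an
intersection of finite index subgroups, then every finitely generated
subgroup $Z$ is full: take $K\supset D$ missing a representative of each
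of the finitely many other cosets of $D$ in $Z$.

Besides (O), the proof of the main result relies on the following facts.
In (A) and (B), $N$ is a closed oriented irreducible 3-manifold with its
JSJ decomposition, whose only piece may be $N$ itself.
\begin{itemize}
\item[(A)] If the centralizer of a non-trivial element of $\pi_1(N)$ is
not cyclic, then up to conjugacy it is the group of a JSJ torus or it
lies in the group of a Seifert piece (Jaco--Shalen \cite{JS} and
Johannson; see \cite[theorem 1.1]{Fr}).
\item[(B)] The groups of the JSJ tori and of the pieces are full in
$\pi_1(N)$ (Wilton--Zalesskii \cite[theorem A]{WZ}).
\item[(C)] In the group of a compact Seifert fibered space every
finitely generated subgroup is an intersection of finite index subgroups
(Scott \cite{S1}).
\item[(D)] Virtual surface groups are conjugacy separable. A group which
maps onto a virtual surface group with finite kernel is a virtual
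surface group (Martino \cite[\S\S 3 and 4]{Ma}).
\item[(E)] If a finite index subgroup of a group $G$ has a finite
classifying space, then $G$ has finitely many conjugacy classes of
elements of order 2 (Brown \cite[lemma IX.13.2]{Br}).
\end{itemize}

In the rest of this section $H$ is the group of a closed oriented
3-manifold. By the prime decomposition and the sphere theorem, $H$ is a
free product of finitely many factors. Each factor is finite, or
infinite cyclic, or the (torsion-free) group of a closed oriented
irreducible aspherical 3-manifold.

\begin{lem}\label{central}
Let $z\in H\setminus\{1\}$ and suppose that $Z=Z_H(z)$ is not infinite
cyclic. Then $Z$ is full in $H$. Moreover, either $Z$ is finite, or $z$
has infinite order and $Z/\la z\ra$ is a virtual surface group.
\end{lem}

\noindent{\sl Proof.} In a free product, an element which is not
conjugate into a factor has infinite cyclic centralizer, and a
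non-trivial element of a factor has its centralizer in that factor. So
after a conjugation $Z$ lies in a factor. Factors are retracts, hence
full, and we may replace $H$ by this factor. It is not $\Z$, and if it
is finite there is nothing to prove. So suppose that $H=\pi_1(N)$ with
$N$ irreducible and aspherical. Then $z$ has infinite order, $Z$ is not
cyclic, and (A) applies.

If $Z$ is the group of a JSJ torus, it is full by (B) and $Z/\la z\ra$
is virtually $\Z$. Otherwise we may suppose that $Z$ lies in the group
$W$ of a Seifert piece. The regular fiber generates a normal subgroup
$F\cong\Z$ of $W$. The quotient $W/F$ is a virtual surface group, and it
is a discrete group of isometries of the Euclidean or hyperbolic plane
(cf.\ \cite[\S\S 2 and 3]{S2}).

If $z\in F$, then $Z$ contains $F$ and has index at most 2 in $W$. The
group $Z/\la z\ra$ maps onto $Z/F$ with finite kernel, so it is a
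virtual surface group by (D).

If $z\notin F$, then the image of $Z$ in $W/F$ is a discrete group which
centralizes a non-trivial isometry of the plane. It is therefore
virtually $\Z^k$, with $k\le 2$ in the Euclidean case and $k\le 1$ in
the hyperbolic case. Thus $Z$ is virtually polycyclic of Hirsch length
at most 3, and $Z/\la z\ra$ is virtually polycyclic of Hirsch length at
most 2. Such a group is virtually the group of a disc, an annulus or a
torus.

In both cases $Z$ is finitely generated. It is then full in $W$ by (C),
and hence in $H$ by (B).\hfill$\square$

\begin{lem}\label{torsion}
Some finite index subgroup of $H$ has a finite classifying space.
Consequently a group containing $H$ with index 2 has finitely many
conjugacy classes of elements of order 2.
\end{lem}

\noindent{\sl Proof.} Take the kernel of the natural map from $H$ onto
the direct product of its finite free factors. By the Kurosh theorem it
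is the group of a finite wedge of circles and closed aspherical
3-manifolds. Now apply (E).\hfill$\square$

\section{Proof of the main result}

Let $G$ and $H$ be as in theorem \ref{ext}. The key point is that the
relations $\approx_K$ determine conjugacy.

\begin{lem}\label{key}
Let $u,v\in G\setminus H$ with $v^2\neq 1$. If $u\approx_K v$ for every
$K\in\K$, then $u\sim v$.
\end{lem}

\noindent{\sl Proof.} Since $u\approx_H v$, we may replace $u$ by a
conjugate and suppose that $u^2=v^2$. Call this element $z$. The group
$C=Z_G(z)$ contains $u$ and $v$, and $Z=C\cap H=Z_H(z)$ has index 2 in
$C$.

Suppose that $Z$ is infinite cyclic. Conjugation by an element of $C$
fixes $z\neq1$, so it fixes all of $Z$; thus $Z$ is central in $C$. As
$u$ and $v$ have the same image in $C/Z\cong\Z_2$, lemma \ref{root}
gives $u\sim v$.

Otherwise lemma \ref{central} applies. We claim that $u$ and $v$ are
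conjugate in every finite quotient $C/D$. Since $Z$ is full in $H$,
there is a finite index subgroup $K$ of $H$ with $K\cap Z\subset D$.
Replacing $K$ by the intersection of its conjugates in $G$, we may
suppose that $K\in\K$. Let $g$ be as in the definition of
$u\approx_K v$. The first condition says that $g\in C$, and the second
then gives
$$v^{-1}gug^{-1}\in K\cap C=K\cap Z\subset D.$$
This proves the claim.

If $Z$ is finite, take $D=\{1\}$. If not, $z$ has infinite order and
$C/\la z\ra$ is a virtual surface group, which is conjugacy separable by
(D). By the claim $u$ and $v$ are conjugate in $C/\la z\ra$, and lemma
\ref{root} with $A=\la z\ra$ gives $u\sim v$.\hfill$\square$\medskip

\noindent{\bf Proof of theorem \ref{ext}.} Fix a finite presentation of
$G$, the homomorphism $G\to\Z_2$ with kernel $H$, and an element
$t\in G\setminus H$. Using lemma \ref{torsion}, fix also words
$s_1,\ldots,s_n$ representing each conjugacy class of elements of order
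2 exactly once. By (O) the word problem is solvable in $H$, hence in
$G$.

Let $u,v\in G$ be given. If their images in $\Z_2$ differ, they are not
conjugate. If both lie in $H$, use (O) to decide whether $u$ or
$tut^{-1}$ is conjugate to $v$ in $H$; this is equivalent to $u\sim v$.
If both have order 2, enumerate their conjugates until $i,j$ are found
with $u\sim s_i$ and $v\sim s_j$; then $u\sim v$ exactly when $i=j$.

In the remaining case $u,v\in G\setminus H$ and, after exchanging them
if necessary, $v^2\neq1$. Enumerate the members $K$ of $\K$ by listing
the homomorphisms from $G$ onto finite groups through which $G\to\Z_2$
factors. For each $K$ we can decide whether $u\approx_K v$. Indeed the
set $R$ of lemma \ref{test} is computed in $G/K$, and the
Reidemeister--Schreier process gives a presentation of $L$ and rewrites
$v^2$ and the $au^2a^{-1}$ in its generators. Since $L$ has finite index
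in $H$, it is the group of a closed oriented 3-manifold, and (O)
applies.

Now search in parallel for $g\in G$ with $gug^{-1}=v$ and for $K\in\K$
with $u\not\approx_K v$. The two searches cannot both succeed, and by
lemma \ref{key} one of them does. This decides whether $u\sim v$.
\hfill$\square$\medskip

\noindent{\bf Proof of theorem \ref{main}.} If $M$ is closed, apply
theorem \ref{ext} with $H$ the group of the orientation cover. Otherwise
the double $2M$ of $M$ along its boundary is closed and non-orientable,
and it retracts onto $M$. Applying the retraction to a conjugating
element shows that two elements of $\pi_1(M)$ are conjugate in
$\pi_1(M)$ if and only if they are conjugate in $\pi_1(2M)$, so the
closed case suffices.\hfill$\square$\medskip

\noindent{\bf Proof of theorem \ref{sep}.} We need three further
results. A group is {\sl good} if the map to its profinite completion
induces isomorphisms in cohomology with all finite coefficient modules.
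\begin{itemize}
\item[(F)] Groups of oriented 3-manifolds are conjugacy separable
\cite[theorem 1.3]{HWZ}.
\item[(G)] Groups of closed oriented 3-manifolds are good (\cite{Ca};
see \cite[\S 5.2]{AFW1}), and goodness passes to finite extensions
\cite[lemma 3.2]{GJZ}.
\item[(H)] In a good residually finite group of finite virtual
cohomological dimension, non-conjugate elements of prime order remain
non-conjugate in some finite quotient \cite[theorem 1.5]{MZ}.
\end{itemize}

Conjugacy separability passes to retracts, so by doubling it suffices to
treat a group $G$ as in theorem \ref{ext}. Let $u\not\sim v$; we go
through the same cases as before. If $u,v$ lie in different cosets of
$H$, use the quotient $G/H$. If both lie in $H$, then (F) gives $K\in\K$
such that neither $u$ nor $tut^{-1}$ is conjugate to $v$ in $H/K$; use
$G/K$. If both have order 2, use (H), whose hypotheses hold by (F), (G)
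and lemma \ref{torsion}.

In the remaining case lemma \ref{key} gives $K\in\K$ with
$u\not\approx_K v$. Let $L$ and $R$ be as in lemma \ref{test}. By that
lemma and by (F) applied to $L$, there is $K'\in\K$ contained in $K$
such that no $au^2a^{-1}$ with $a\in R$ is conjugate to $v^2$ in $L/K'$.
Suppose that $gug^{-1}\in vK'$, and write $g=ka$ with $k\in K$ and $a$ a
representative. Then $a\in R$ and $k(au^2a^{-1})k^{-1}\in v^2K'$, a
contradiction. So $u$ and $v$ are not conjugate in $G/K'$.

The uniform algorithm is the usual one of Mal'cev. Enumerate the
consequences of the relations in search of an equality $gug^{-1}=v$, and
in parallel the finite quotients in search of one in which $u$ and $v$
are not conjugate.\hfill$\square$

\end{document}
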